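\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\epsilon{\varepsilon}
\def\Ob{\mathscr{O}}
\def\Cu{\mathcal{C}}
\def\sS{\mathsf{S}}
\def\sR{\mathsf{R}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}

\begin{document}

\title[Obstacles and Sard's theorem]{Smooth Obstacles and the Failure of\\ Sard's Theorem for Riemannian Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the distance from a point of $\R^n$, for a $C^\infty$ Riemannian metric, when paths must avoid a compact obstacle with $C^\infty$ boundary. Without the obstacle, the critical values of the distance form a null set. We prove that, for $n\ge14$, one convex obstacle can destroy this property: the distance can be nonconstant on an arc of critical points, and all its level sets in an interval of heights can have infinitely many components. We also obtain smooth compact manifolds with boundary that carry a continuous family of closed geodesics of varying length. Finally, we show that Sard's theorem does hold if no geodesic has a contact of infinite order with the obstacle.
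\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the global structure of the singular set of a Riemannian distance function when the admissible paths have to avoid an obstacle. We look at the part of this set that governs the topology of the level sets, namely the critical points.

For unconstrained problems the picture is clear. Singularities propagate along the generalized gradient flow, and the singular set is locally contractible, see \cite{ACNS,CCF}. The flow stops only at critical points, and only at critical values can the level sets change their topology, see \cite{GS}. These values are rare: by a theorem of Itoh and Tanaka \cite{IT} in low dimension, and of Rifford \cite{R} in general, the distance from a point or a smooth closed submanifold of a complete smooth manifold has a null set of critical values. Hence almost every distance sphere is a Lipschitz hypersurface. The smoothness of the data matters here. For arbitrary closed targets in $\R^n$ the corresponding statement is true if $n\le3$ and false if $n\ge4$, see \cite{Fe,Fu}.

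Shortest paths around an obstacle can merge and branch, see \cite{ABB}. The regularity and the singularities of the resulting distance were studied by Albano, Basco and Cannarsa \cite{ABC}. Recently Albano, Cannarsa and Sinestrari \cite{ACS} proved that each component of each level set above the obstacle contains a singular point, and that interior singular points lie on Lipschitz singular arcs. Their work, which is our starting point, leads one to ask how much of the classical global picture survives when the metric and the obstacle are $C^\infty$:
\begin{itemize}
\item Do the critical values of the distance form a null set?
\item Is almost every level set a manifold?
\item Is length constant along a continuous family of closed geodesics?
\end{itemize}
We show that all three answers are negative, and we identify the degeneracy that is responsible.

Let us fix the setting. Smooth always means $C^\infty$. An \emph{obstacle} is the closure $\Ob$ of a bounded open subset of $\R^n$ with smooth boundary, such that $X=\overline{\R^n\setminus\Ob}$ is connected. A \emph{metric} is a smooth field of symmetric matrices with $A(x)\ge c_0I$ for some $c_0>0$. Given $k_0\notin\Ob$, we set
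\[
d(x)=\inf\int_0^1\langle A(\gamma)\dot\gamma,\dot\gamma\rangle^{1/2},\qquad d_+=\max_{\partial\Ob}d,
\]
the infimum being over Lipschitz curves in $X$ from $k_0$ to $x$. A point $x\notin\Ob\cup\{k_0\}$ is \emph{critical} if $0$ belongs to the superdifferential $D^+d(x)$, and then $d(x)$ is a \emph{critical value}. Critical points are singular, and they are the rest points of the generalized gradient flow. Our main result is the following.

\begin{theorem}\label{t:main}
Let $n\ge14$. There are a convex obstacle $\Ob\subset\R^n$, a metric $A$ which is Euclidean outside a compact set, a point $k_0$ and numbers $d_+<d_0<d_1$ with these properties.
\begin{enumerate}
\item[(i)] An arc consisting of critical points of $d$ joins $\{d=d_0\}$ to $\{d=d_1\}$. In particular, every number in $[d_0,d_1]$ is a critical value.
\item[(ii)] For every $a\in[d_0,d_1]$, both $\{d=a\}$ and $\{d>a\}$ have infinitely many connected components. In particular, the compact set $\{d=a\}$ is not a topological manifold.
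\end{enumerate}
\end{theorem}

The phenomenon can also be stated in terms of geodesics alone. In a manifold with boundary, a geodesic is a locally length minimizing curve. On a smooth compact manifold without boundary the lengths of the closed geodesics form a null set, as one sees by applying Sard's theorem to spaces of broken geodesics.

\begin{theorem}\label{t:closed}
Let $n\ge14$, and let $M$ be the $n$-torus with the interior of a suitable smooth convex body removed. There are smooth metrics on $M$, arbitrarily close to the flat one in $C^\infty$, that admit a continuous one-parameter family of closed geodesics of nonconstant length. Thus the lengths of the closed geodesics of $M$ fill an interval.
\end{theorem}

In these examples there are geodesics of the ambient space along which a defining function of $\partial\Ob$ vanishes to infinite order at some point. Such \emph{contacts of infinite order} cannot be avoided.

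\begin{theorem}\label{t:finite}
Let $n\ge2$, and suppose that no geodesic of $(\R^n,A)$ has a contact of infinite order with $\partial\Ob$. Then the critical values of $d$ form a null set, and $\{d=a\}$ is a compact Lipschitz hypersurface for almost every $a>d_+$.
\end{theorem}

For the Euclidean metric this covers all obstacles with real analytic boundary. We do not know the least dimension in which Theorem~\ref{t:main} holds, nor whether it can hold with $A\equiv I$.

The source of Theorems \ref{t:main} and \ref{t:closed} is that a $C^\infty$ obstacle can delay a wave front by a Weierstrass function of finite smoothness, see Theorem~\ref{t:delay}. We choose for it a variant of Whitney's function \cite{W}. Two mechanisms are combined. First, when a geodesic jumps over a shallow dent of the boundary, a microscopic change of its position moves the landing point by a much larger amount. A single dent therefore acts on nearby geodesics as an almost arbitrary shear on a microscopic scale. Second, suitable compositions of such shears multiply the frequency of a perturbation by a factor $k$, at the price of a factor $k^{2+\epsilon}$ in its amplitude. This step must be iterated arbitrarily often in a fixed dimension, so it has to use coordinates that already hold other information. We borrow the remedy from complexity theory: the reuse of occupied registers goes back to Ben-Or and Cleve \cite{BC}, and the cancellation of their contents by polynomial interpolation is an idea of Cook and Mertz \cite{CM}. The recent counterexamples \cite{LRT,WZ} to Sard type statements deal with a different object, the sub-Riemannian endpoint map.

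Section 2 collects the facts on minimizers that we need. In Section 3 we construct the shears, and in Section 4 we compose them to prescribe the delay of a wave front. Section 5 contains the example of Whitney type. Theorems \ref{t:main} and \ref{t:closed} are proved in Section 6, and Theorem~\ref{t:finite} in Section 7.

\section{Preliminaries}

The following facts can be found in \cite[Sections 2 and 3]{ACS}; see \cite{CS} for semiconcave functions.

\begin{theorem}\label{t:known}
Any two points of $X$ are joined by a length minimizer. When parametrized by arc length, a minimizer is of class $C^{1,1}$ and solves the geodesic equation away from $\partial\Ob$. The function $d$ is locally semiconcave in $\R^n\setminus(\Ob\cup\{k_0\})$. At each point $x$ of this set, $D^+d(x)$ equals the Clarke gradient, and it is the convex hull of the vectors $A(x)\dot\gamma(d(x))$, where $\gamma$ ranges over the unit speed minimizers from $k_0$ to $x$.
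\end{theorem}

Until the end of Section 6 we assume $n\ge14$ and use the coordinates
\[
x=(t,s,\zeta)\in\R\times\R^5\times\R^{n-6},\qquad \zeta=(z,\sigma,q,p,y),
\]
with $z,q,p\in\R$, $\sigma\in\R^5$ and $y\in\R^{n-14}$. The variable $y$ plays no role and vanishes on the curves constructed in Sections 3 and 4. We denote by $e_t,e_z$ the unit vectors of the $t$ and $z$ axes, and we put
\[
\Cu=[0,1]^5,\qquad \Pi=\{z=0,\ -8\le t\le-4,\ s\in\Cu,\ |\zeta|\le1/2\},
\]
\[
\mathcal U=\{-9<t<-3,\ |s|<3,\ |\zeta|<1\}.
\]
We fix a smooth convex body $\Ob\subset\mathcal U\cap\{z\le0\}$ whose boundary coincides with $\{z=0\}$ near $\Pi$. Only the metric remains to be chosen. We identify a metric with its matrix and write $L(x,v)=\frac12\langle A(x)v,v\rangle$. A dot denotes the derivative with respect to arc length $\tau$.

\begin{definition}
An \emph{extremal} is a unit speed $C^{1,1}$ curve $\gamma$ in $\{z\ge0\}$ such that, almost everywhere,
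\begin{equation}\label{eq:ext}
L_x(\gamma,\dot\gamma)-\frac{d}{d\tau}L_v(\gamma,\dot\gamma)=\mu e_z,\qquad\mu\ge0,\qquad\mu z=0.
\end{equation}
It is \emph{supported by $\Pi$} if $\mu=0$ almost everywhere outside $\gamma^{-1}(\Pi)$.
\end{definition}

Suppose that $\|A-I\|_{C^1}\le\eta$, with $\eta$ small. Then \eqref{eq:ext} reads $A\ddot\gamma=-\mu e_z+O(\eta)$. Since $\ddot z=0$ almost everywhere on $\{z=0\}$, we get
\begin{equation}\label{eq:mu}
\mu+|\ddot\gamma|\le C\eta .
\end{equation}

\begin{lemma}\label{l:min}
There is $\eta>0$ with the following property. Let $\|A-I\|_{C^2}\le\eta$, and let $\gamma:[0,\ell]\to X$, $\ell\le30$, be an extremal supported by $\Pi$. Then $\gamma$ is a shortest path in $X$ from the hyperplane $\{x:\langle A(\gamma(0))\dot\gamma(0),x-\gamma(0)\rangle=0\}$ to $\gamma(\ell)$.
\end{lemma}

\begin{proof}
Parametrize a competitor on $[0,\ell]$ with constant speed and write it as $\gamma+w$. It suffices to compare the integrals of $L$. By Taylor's formula,
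\[
L(\gamma+w,\dot\gamma+\dot w)\ge L+\langle L_x,w\rangle+\langle L_v,\dot w\rangle+\tfrac14|\dot w|^2-C\eta(|w|^2+|w||\dot w|),
\]
where $L,L_x,L_v$ on the right are evaluated at $(\gamma,\dot\gamma)$. The linear terms integrate to $\int\mu\langle w,e_z\rangle$, because the boundary terms vanish. There is $r_0>0$ such that the points of $X$ within distance $r_0$ of $\Pi$ satisfy $z\ge0$. Hence $\langle w,e_z\rangle\ge-|w|^2/r_0$ wherever $\mu\ne0$. For small $\eta$ the conclusion follows from \eqref{eq:mu} and Poincar\'e's inequality, as $w(\ell)=0$.
\end{proof}

\section{Properties of the extremals along a flat face}

In this section we work in $Z=\{|\zeta|\le1\}$, and norms of metrics are taken on $Z$. Fix $b\in\,]0,1]$ and set
\[
Q=(s,q),\qquad P=(\sigma,p),\qquad\alpha=dt+b\langle P,dQ\rangle .
\]
To a smooth function $f(t,z,Q)>0$ we associate the metric
\[
g_f=dz^2+f^2\alpha^2+|dQ|^2+|dP-W\alpha|^2+|dy|^2,\qquad W=\frac{f_Q-bf_tP}{bf}.
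\]
This is modelled on the classical metrics for which the Reeb orbits of a contact form are geodesics.

\begin{lemma}\label{l:lift}
Fix $Q$. Let $(t(\tau),z(\tau))$ be an extremal of the plane metric $dz^2+f(t,z,Q)^2dt^2$, and let $\dot P=W\dot t$. Then $(t,z,Q,P)$ is an extremal of $g_f$ with the same $\mu$, and
\begin{equation}\label{eq:kick}
b\,\frac{d}{d\tau}\big(f^2\dot t\,P\big)=ff_Q\,\dot t^2 .
\end{equation}
\end{lemma}

\begin{proof}
The last three terms of $g_f$ are squares of quantities that vanish along the curve, so they do not contribute to \eqref{eq:ext}. The remaining Lagrangian is $\frac12\dot z^2+\frac12f^2(\dot t+b\langle P,\dot Q\rangle)^2$. Since $\dot Q=0$, its equation for $P$ is trivial, and those for $t$ and $z$ are the equations of the plane metric,
\begin{equation}\label{eq:plane}
\frac d{d\tau}(f^2\dot t)=ff_t\dot t^2,\qquad ff_z\dot t^2-\ddot z=\mu .
\end{equation}
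The equation for $Q$ is \eqref{eq:kick}. It follows from $\dot P=W\dot t$ and the first equation in \eqref{eq:plane}.
\end{proof}

In particular, the lines in $\{z=0\}$ with velocity $e_t$ are geodesics of $g_1$. We call them \emph{rays}. The \emph{delay} along an extremal is
\[
u=(\tau-t)/b;
\]
it is constant on rays. If a metric equals $g_1$ outside a slab $\{|t|\le t_0\}$, a \emph{crossing} is an extremal on which $s$ is constant and $t$ increases, and which is a ray before and after the slab.

Here is the simplest example. Fix $\chi_0\in C_c^\infty(]-1,1[)$ with integral $1$. For $\Delta>0$ and a small smooth function $G(Q)$, let
\begin{equation}\label{eq:coarse}
f=1+b\Delta^{-1}\chi_0(t/\Delta)\,G(Q).
\end{equation}
The line $z=0$ is a plane extremal with $f\dot t=1$ and $\mu=0$. By \eqref{eq:kick}, the corresponding crossings have the effect
\begin{equation}\label{eq:shear}
(Q,P,u)\longmapsto\big(Q,\ P+DG(Q),\ u+G(Q)\big).
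\end{equation}
With the help of the obstacle we shall obtain \eqref{eq:shear}, by a small change of the metric, also for some $G$ whose third derivative is huge.

Fix an integer $l\ge2$ and $\epsilon\in\,]0,1]$, and let $k$ be a large parameter. Constants in $O(\cdot)$ may depend on $b,l,\epsilon$, on the order of the derivative being estimated, and on the integers $j,m,J$ of Section 4. They do not depend on $k$, on the point, or on the scales, frequencies, phases and amplitudes that occur. For a function $G(s,q)$ define the following maps, in which $s$ is a parameter:
\[
\sS_G(q,p,u)=(q,\,p+G_q,\,u+G),\qquad\sR(q,p,u)=(p,\,-q,\,u-pq),
\]
and $\sS_G^*=\sR^{-1}\sS_G\sR$.

\begin{definition}\label{d:gate}
A \emph{gate} is a map $\sS_G$ or $\sS^*_G$, with $G$ smooth and of one of two kinds.
\begin{enumerate}
\item \emph{Coarse:} $G=h_0(s)+h_1(s)q$, where $h_0,h_1$ are $O(1/k)$ in $C^{l+1}(\R^5)$. The domain of the gate is $\{|q|,|p|\le1/k\}$.
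\item \emph{Fine, of scale $a\le3k^{-l-2}$:} $G=G(q)$ has compact support in $]-a,a[$, and
\begin{equation}\label{eq:fine}
G^{(i)}=O(k^{i-3-\epsilon}a^{2-i})\quad\text{for each }i\ge1.
\end{equation}
The domain of the gate is $\{|q|,|p|\le a\}$.
\end{enumerate}
\end{definition}

Since $\sR^2(q,p,u)=(-q,-p,u)$, conjugation by $\sR$ takes gates to gates. Note that there is no lower bound on the scale $a$.

\begin{proposition}\label{p:gate}
Let $\Delta=k^{-\epsilon/(6l+12)}$, with $k$ large. For every gate there is a smooth metric $g$ on $Z$ such that
\[
g=g_1\ \text{ for }|t|\ge20\Delta,\qquad\|g-g_1\|_{C^l}=O(k^{-\epsilon/6}),
\]
and the following holds. Each incoming ray with $|\sigma|\le1/2$ and $(q,p)$ in the domain of the gate extends to a crossing $\gamma$, which depends continuously on the ray and satisfies $\dot\gamma=e_t+O(k^{-\epsilon/6})$. The crossing transforms $(q,p,u)$ by the gate. It increases $\sigma$ by $G_s(s,q)$ in the case of $\sS_G$, and by $G_s(s,p)$ in the case of $\sS_G^*$.
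\end{proposition}

\begin{proof}
Put $\beta=k^{-\epsilon/3}$. We first look for $f$, equal to $1$ for $|t|\ge16\Delta$, which produces \eqref{eq:shear} on the domain of the gate and satisfies
\begin{equation}\label{eq:fest}
D^i(f-1)=O(\beta\Delta^{-i-1}),\qquad0\le i\le l+1.
\end{equation}
If $G$ is coarse, \eqref{eq:coarse} will do. In Steps 1--3 we assume that $G$ is fine of scale $a$.

\smallskip
\emph{Step 1: the dent.} Define
\begin{equation}\label{eq:T}
T(v)=\Delta\Big(3+\frac va\Big)-\frac b2\big(\beta^{-2}G''(v)+G(v)\big),\qquad|v|\le a.
\end{equation}
By \eqref{eq:fine}, the derivative of order $i\ge1$ of the second term is $O(\beta k^{i-1}a^{-i})$. As $\beta=o(\Delta)$, the function $v\mapsto k\Delta^{-1}T(av/k)$ has first derivative $1+o(1)$ and higher derivatives $O(1)$. The same is then true of its inverse. Thus $T$ is a diffeomorphism of $[-a,a]$ onto $[2\Delta,4\Delta]$, and $U=T^{-1}$ satisfies $U^{(i)}=O(ak^{i-1}\Delta^{-i})$ for $i\ge1$.

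Fix a smooth nondecreasing function $U_0$ on $[0,\infty[$, with $U_0(v)=v-3$ on $[0,4]$ and constant on $[5,\infty[$. Setting $U(t)=aU_0(t/\Delta)$ outside $[2\Delta,4\Delta]$, we extend $U$ to a smooth nondecreasing function on $[0,\infty[$. Since $a\le3k^{-l-2}$, we have $U^{(i)}=O(\Delta^{-i})$ for $0\le i\le l+2$.

Fix also a smooth odd function $\chi$ which vanishes near $0$, is nonnegative on $[0,\infty[$ and equals $1$ on $[1,\infty[$. Put
\[
\theta(t,q)=\beta\,\chi(t/\Delta)\,\big(U(|t|)-q\big),\qquad f=1+z\,\theta_t(t,q).
\]
Then $f$ satisfies \eqref{eq:fest} and equals $1$ for $|t|\ge5\Delta$. For each $q$, the metric $dz^2+f^2dt^2$ is that of the Euclidean plane, in normal coordinates along a curve of curvature $\theta_t$.

\smallskip
\emph{Step 2: the jump.} Let $|q|\le a$ and write $T=T(q)$. The function $\theta(\cdot,q)$ is odd, nonnegative on $[-T,0]$ and zero at $\pm T$. Moreover $\theta_t\ge0$ for $|t|\ge T$. Define $z(t)=0$ for $|t|\ge T$, and
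\[
z(t)\cos\theta(t,q)=\int_{-T}^t\sin\theta(t',q)\,dt'\qquad\text{for }|t|\le T.
\]
Then $z\ge0$, $z(\pm T)=0$, and $dz/dt=f\tan\theta$ on $[-T,T]$, so the graph of $z$ is a $C^{1,1}$ curve. On $[-T,T]$ we have $\dot z=\sin\theta$ and $f\dot t=\cos\theta$, and differentiation gives \eqref{eq:plane} with $\mu=0$. For $|t|>T$, \eqref{eq:plane} holds with $\mu=\theta_t\ge0$. So the graph is an extremal, and Lemma~\ref{l:lift} lifts it to a crossing.

On $[-T,T]$ one has $\frac d{dt}(z\sin\theta)=f/\cos\theta-\cos\theta$. Hence $bu$ increases by
\[
\Lambda_G(q)=\int_{-T}^T(\cos\theta-1)\,dt .
\]
By \eqref{eq:kick}, $\sigma$ returns to its initial value, while $bp$ increases by
\[
\int_{-T}^Tz\cos\theta\;\theta_{tq}\,dt=-\int_{-T}^T\theta_q\sin\theta\,dt=\Lambda_G'(q).
\]

\smallskip
\emph{Step 3: the length of the jump.} The function $E_0(q)=2\int_0^{2\Delta}(1-\cos\theta)\,dt$ does not depend on $G$. The substitution $t=T(v)$ gives
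\[
\Lambda_G(q)=-E_0(q)-2\int_{-a}^q\big(1-\cos\beta(q-v)\big)T'(v)\,dv .
\]
Two integrations by parts show that
\[
\int_{-a}^q\big(1-\cos\beta(q-v)\big)\big(\beta^{-2}G'''(v)+G'(v)\big)\,dv=G(q).
\]
Therefore, by \eqref{eq:T},
\[
\Lambda_G(q)=bG(q)-E_0(q)-\frac{2\Delta}a\int_{-a}^q\big(1-\cos\beta(q-v)\big)dv .
\]
Let $\Lambda_0$ correspond to $G=0$. Adding, we find $\Lambda_G(q)+\Lambda_0(-q)=bG(q)-E(q)$, where
\[
E(q)=E_0(q)+E_0(-q)+2\Delta\int_{-1}^1\big(1-\cos\beta(q-av)\big)dv .
\]
This formula defines $E$ for $|q|\le1$, and there $E$ and each of its derivatives are $O(\beta)$.

Now let $f-1$ be the sum of three terms with disjoint supports: the dent for $G$, centered at $t=-11\Delta$; the dent for $0$ with $q$ replaced by $-q$, centered at $t=0$; and the perturbation \eqref{eq:coarse} for the function $E/b$, centered at $t=11\Delta$. This $f$ satisfies \eqref{eq:fest} and produces \eqref{eq:shear} for $|q|\le a$.

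\smallskip
\emph{Step 4: conclusion.} For either kind of $G$, \eqref{eq:fest} yields $D^i(g_f-g_1)=O(\beta\Delta^{-i-2})$ for $i\le l$. Multiply $g_f-g_1$ by a cutoff function of $(q/\Delta,p/\Delta)$, equal to $1$ for $|q|,|p|\le\Delta$ and supported in $\{|q|,|p|\le2\Delta\}$, and add $g_1$. The resulting metric $g$ satisfies
\[
\|g-g_1\|_{C^l}=O(\beta\Delta^{-l-2})=O(k^{-\epsilon/6}).
\]
Our crossings have velocity $e_t+O(\beta\Delta^{-2})$ and enter with $|q|,|p|\le1/k$. So they stay in $Z$ and have $|q|,|p|=o(\Delta)$, and the cutoff does not affect them. This settles the case of $\sS_G$.

For $\sS_G^*$, pull $g$ back by the map $(t,q,p)\mapsto(t+bpq,\,p,\,-q)$, the other coordinates being fixed. This map preserves $\alpha$, $g_1$ and the family of rays, and it acts on $(q,p,u)$ as $\sR$. The new perturbation is supported in $|t|\le16\Delta+4\Delta^2\le20\Delta$.
\end{proof}

\section{Wave fronts with a prescribed delay}

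A \emph{word} is a composition of gates. It is \emph{defined} at a point if each gate in turn is applied within its domain. Since $g_1$ is invariant under translations in $t$, a word is realized by placing the slabs of Proposition~\ref{p:gate} one after another. For a function $h(s)$ let
\[
\sX_h(q,p,u)=(q,\,p+h,\,u+hq),\qquad\sY_h(q,p,u)=(q+h,\,p,\,u).
\]
Thus $\sX_h=\sS_{hq}$ and $\sY_h=\sR^{-1}\sX_{-h}\sR$. We also set
\[
a_j=k^{-l-2-(2+\epsilon)j},\qquad\Omega_j=\{(q,p,u):|q|,|p|\le2a_j\}.
\]
The next lemma is the frequency multiplication described in the introduction.

\begin{lemma}\label{l:freq}
Fix integers $j\ge0$ and $J\ge1$, and let $k\in4\N$ be large. Let
\[
h(s)=c\cos(\langle\xi,s\rangle+\varphi),\qquad|\xi|\le k^j,\quad|c|\le a_j,\quad\varphi\in\R.
\]
Then each of $\sX_h,\sY_h$ differs on $\Omega_j$ by $O(k^{-J})$, uniformly in $s\in\R^5$, from a word of $O(1)$ gates defined on $\Omega_j$. As maps of $(s,q,p,u)$, these gates have derivatives of order $i\ge1$ of size $O((k/a_j)^{i-1})$.
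\end{lemma}

\begin{proof}
For $j=0$ the maps $\sX_h,\sY_h$ are themselves coarse gates, with bounded derivatives. Assume the statement for $j$ and all $J$, and let $|\xi|\le k^{j+1}$, $|c|\le a_{j+1}$. We may take $J$ so large that $k^{-J}=o(a_{j+1})$. By conjugation with $\sR$, it suffices to treat $\sX_h$.

Fix a smooth function $\rho$ with $\rho(v)+\rho(1-v)=1$ and $\rho(v)=0$ for $v\ge3/4$. Let
\[
\Theta(v)=\int_0^v\rho(w^2)\cos(k\arccos w)\,dw ,
\]
the integrand being zero for $w^2\ge3/4$. Then $\Theta=O(1)$ and $\Theta^{(i)}=O(k^{i-1})$ for $i\ge1$. Write $\langle\xi,s\rangle+\varphi=k\phi(s)$. As $4$ divides $k$,
\begin{equation}\label{eq:cheb}
\Theta'(\cos\phi)+\Theta'(\sin\phi)=\cos k\phi .
\end{equation}
Let $w_1,\dots,w_{J+1}$ solve the Vandermonde system
\begin{equation}\label{eq:vand}
\sum_{\nu=1}^{J+1}w_\nu\,\nu^i=\begin{cases}1&\text{if }i=1,\\0&\text{if }i=0,2,3,\dots,J.\end{cases}
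\end{equation}
Fix $\chi_1\in C_c^\infty(]-3,3[)$ equal to $1$ on $[-2,2]$, and set
\[
G_\nu(q)=w_\nu\,c\,a_j\,\Theta(\nu q/a_j)\,\chi_1(q/a_j).
\]
For $i\ge1$ we have $G_\nu^{(i)}=O(a_{j+1}(k/a_j)^{i-1})$. So $\sS_{G_\nu}$ is a fine gate of scale $3a_j$, and it obeys the derivative bounds in the statement.

For $1\le\nu\le J+1$ and $v\in\{\cos\phi,\sin\phi\}$, consider the map
\begin{equation}\label{eq:conj}
\sY_{-a_jv/\nu}\ \sS_{G_\nu}\ \sY_{a_jv/\nu}.
\end{equation}
It is the shear associated with the function $G_\nu(q+a_jv/\nu)$. On $\Omega_{j+1}$ the composition of these $2J+2$ maps is therefore $\sS_{\widetilde G}$, where
\[
\widetilde G(s,q)=c\,a_j\sum_v\sum_\nu w_\nu\,\Theta(v+\nu q/a_j).
\]
Here $k|q|/a_j\le2/k$. Expand $\Theta$ to order $J$ and $\Theta'$ to order $J-1$ about $v$. By \eqref{eq:vand} and \eqref{eq:cheb},
\[
\widetilde G=hq+O(k^{-J}),\qquad\widetilde G_q=h+O(k^{-J}).
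\]
So $\sS_{\widetilde G}=\sX_h+O(k^{-J})$ on $\Omega_{j+1}$.

The functions $\pm a_jv/\nu$ have frequency $\xi/k$ and amplitude at most $a_j$. By the induction hypothesis we may replace each factor $\sY$ in \eqref{eq:conj} by a word. Before this replacement, all intermediate points satisfy $|q|\le a_j+2a_{j+1}$ and $p=O(a_{j+1})$, so they lie in $\Omega_j$ at distance at least $a_j/2$ from its boundary. The factors in \eqref{eq:conj} have Lipschitz constants $O(1)$ in $(q,p,u)$, and there are $O(1)$ of them. Hence the replacement moves each intermediate point by $O(k^{-J})$. The resulting word is thus defined on $\Omega_{j+1}$ and has the required accuracy.
\end{proof}

We now remove the error and realize a single Fourier mode exactly.

\begin{proposition}\label{p:mode}
Let $r>4$, $l\ge2$ and $b\in\,]0,1]$. There are $\delta_l,R_l>0$ such that, whenever
\[
h(s)=c\cos(\langle\xi,s\rangle+\varphi),\qquad|\xi|\ge R_l,\qquad|c|\le|\xi|^{-r},
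\]
there is a smooth metric $g$ on $Z$ with the following properties.
\begin{enumerate}
\item[(i)] $g=g_1$ for $|t|\ge|\xi|^{-\delta_l}$, and $\|g-g_1\|_{C^l}\le|\xi|^{-\delta_l}$.
\item[(ii)] Each incoming ray with $q=p=0$ and $|\sigma|\le1/4$ extends to a crossing $\gamma$, which depends continuously on the ray and satisfies $|\dot\gamma-e_t|\le|\xi|^{-\delta_l}$.
\item[(iii)] This crossing leaves with $q=p=0$. It increases $u$ by $h(s)$ and $\sigma$ by $Dh(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\epsilon\in\,]0,1]$ and $m\in\N$ with $4+2\epsilon+2(l+2)/m<r$. Let $k$ be the least positive multiple of $4$ with $k^m\ge|\xi|$. For large $|\xi|$ we then have $|c|\le a_m^2$. The commutator
\[
\sX_{-h/a_m}\ \sY_{-a_m}\ \sX_{h/a_m}\ \sY_{a_m}
\]
sends $(0,0,0)$ to $(0,0,h)$, through points with $|q|,|p|\le a_m$. Replacing its four factors by the words of Lemma~\ref{l:freq}, we obtain a word that sends $(0,0,0)$ to
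\[
\big(e_1(s),\ e_2(s),\ h(s)+e_0(s)\big),\qquad e=(e_0,e_1,e_2)=O(k^{-J}).
\]

Put $\lambda=k/a_m\ge|\xi|$. By the chain rule, the bounds $O(\lambda^{i-1})$ for the derivatives of order $i\ge1$ pass to compositions of $O(1)$ maps. Hence $\|e\|_{C^{2l+2}}=O(\lambda^{2l+2})$, and interpolation on $\R^5$ gives
\[
\|e\|_{C^{l+1}}\le C\|e\|_{C^0}^{1/2}\|e\|_{C^{2l+2}}^{1/2}=O(k^{-J/2}\lambda^{l+1}).
\]
Now $\lambda$ is a power of $k$ that does not depend on $J$. We fix $J$ so that the right-hand side is $O(k^{-2})$. Then $\sY_{-e_1}$ and $\sS_{-e_0-e_2q}$ are coarse gates. Applying them in this order, we arrive exactly at $(0,0,h)$.

Realize the complete word by Proposition~\ref{p:gate}. It has $O(1)$ gates and $k\ge|\xi|^{1/m}$, so (i) and (ii) hold with $\delta_l=\epsilon/(m(6l+13))$ and $R_l$ large.

It remains to compute the increment of $\sigma$. The increments of $\sigma$ and $u$ do not depend on their initial values, which we may take to be zero. Both \eqref{eq:shear} and $\sR$ preserve the form $du-\langle\sigma,ds\rangle-p\,dq$. This form vanishes on the incoming family of rays, parametrized by $s$, hence also on the outgoing one. There $q=p=0$ and $u=h(s)$, so $\sigma=Dh(s)$.
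\end{proof}

\begin{definition}\label{d:sparse}
A function $F$ on $\R^5$ is \emph{sparse} if it is the sum of a smooth function and a series $\sum_jc_j\cos(\langle\xi_j,s\rangle+\varphi_j)$ such that
\[
|c_j|\le C|\xi_j|^{-r}\ \text{ for some }C>0,\ r>4,\qquad\sum_j|\xi_j|^{-\delta}<\infty\ \text{ for all }\delta>0.
\]
\end{definition}

A sparse function is of class $C^4$, but need not be of class $C^5$. The metric in the next theorem is nevertheless $C^\infty$.

\begin{theorem}\label{t:delay}
Let $F$ be sparse, $l_0\ge2$ and $\eta>0$. There are $\kappa\in\,]0,\eta]$ and a smooth metric $A$ on $\R^n$, with $A=I$ outside $\mathcal U$ and $\|A-I\|_{C^{l_0}}\le\eta$, such that the following holds. For every critical point $s\in\Cu$ of $F$ there is an extremal $\gamma_s$ from $(-10,s,0)$ to $(10,s,0)$, supported by $\Pi$, of length
\[
20+\kappa F(s).
\]
It depends continuously on $s$, and for $t\notin[-8,-4]$ it coincides with the line $t\mapsto(t,s,0)$.
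\end{theorem}

\begin{proof}
Let $\eta'>0$ be small, and fix $b$ so that $\|g_1-I\|_{C^{l_0}}\le\eta'$ on $Z$. Choose integers $j_{l_0}<j_{l_0+1}<\cdots$ such that
\[
|\xi_j|\ge R_l\ \text{ for }j\ge j_l,\qquad\sum_{j\ge j_l}|\xi_j|^{-\delta_l}\le2^{-l}\eta'.
\]
Let $\kappa'>0$ be small. The smooth part of $\kappa'F$ and the terms with $j<j_{l_0}$ add up to a smooth function $G(s)$. We cut it off outside a neighbourhood of $\Cu$ and realize it by \eqref{eq:coarse}, with $\Delta=1/4$. This perturbation tends to zero with $\kappa'$. For $j_l\le j<j_{l+1}$, we realize the $j$-th term of $\kappa'F$ by Proposition~\ref{p:mode} with that value of $l$.

Place the slabs consecutively, starting from $t=-7$. They accumulate at some $t_\infty<-5$. The perturbations are summable in every $C^l$, so they define a smooth metric $g$ on $Z$, with $\|g-I\|_{C^{l_0}}\le3\eta'$.

For $s\in\Cu$, follow the ray $(t,s,0)$, with $u=0$, through the successive slabs. Its velocity stays close to $e_t$, so $|\zeta|\le1/4$ throughout and the construction never stops. As $t\to t_\infty$ we have, uniformly in $s$,
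\[
\dot\gamma\to e_t,\qquad(z,q,p)\to0,\qquad u\to\kappa'F(s),\qquad\sigma\to\kappa'DF(s).
\]
Continue the curve as a ray for $t\ge t_\infty$. By \eqref{eq:mu} it is $C^{1,1}$ also across $t_\infty$. It is therefore an extremal, supported by $\Pi$, and it depends continuously on $s$.

Finally let $A=I+\chi_2(g-I)$, where $\chi_2$ is a fixed cutoff function supported in $\mathcal U$ and equal to $1$ near $\{-8\le t\le-4,\ s\in\Cu,\ |\zeta|\le1/2\}$. If $DF(s)=0$, both the incoming and the outgoing ray have $P=0$ and $\dot Q=0$. The difference between the Lagrangians of $g_1$ and $I$ vanishes to second order in $(P,\dot Q)$, so these rays remain geodesics after the cutoff. The theorem follows with $\kappa=b\kappa'$.
\end{proof}

\section{An example of Whitney type}

We adapt the construction of \cite{W} so as to obtain a sparse function.

\begin{proposition}\label{p:whitney}
There is a sparse function $F$, with $|F|\le3$ on $\Cu$, such that:
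\begin{enumerate}
\item[(i)] there is a continuous path $\omega:[0,1]\to\Cu$ of critical points of $F$, with $F(\omega(0))=0$ and $F(\omega(1))=1$;
\item[(ii)] for each $c\in[0,1]$ there are pairwise disjoint closed cubes $V_j\subset\Cu$, converging to a critical point $s_*$ with $F(s_*)=c$, such that
\[
DF=0\ \text{ and }\ F<c\ \text{ on }\partial V_j,\qquad\max_{V_j}F>c.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=300$, and let $\mathcal H$ be the union of the hyperplanes on which some coordinate belongs to $B^{-1}\Z$. The $10^{10}$ cubes $B^{-1}(3\nu+[1,2]^5)$, $\nu\in\{0,\dots,99\}^5$, are disjoint and lie in the interior of $\Cu$. Label them $V,\Cu_1,\dots,\Cu_N$, and note that
\[
N=10^{10}-1>B^4 .
\]
Let $S_i$ be the homothety of ratio $1/B$ that maps $\Cu$ onto $\Cu_i$. The left and right faces of a cube are those on which $s_1$ is smallest and largest. Let $\mathcal H'$ be the part of $\mathcal H$ that lies in the interior of $\Cu$ and outside the small cubes.

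Choose disjoint polygonal arcs $\Gamma_0,\dots,\Gamma_N$, contained in $\mathcal H'$ except for their endpoints, as follows. The arc $\Gamma_0$ joins the left faces of $\Cu$ and $\Cu_1$, and $\Gamma_N$ joins the right faces of $\Cu_N$ and $\Cu$. For $0<i<N$, the arc $\Gamma_i$ joins the right face of $\Cu_i$ to the left face of $\Cu_{i+1}$. These arcs can be chosen one at a time. Indeed, $\mathcal H'$ is a union of connected open subsets of hyperplanes, and any two nonparallel ones meet in a set of dimension three. So $\mathcal H'$ stays polygonally connected when finitely many polygonal arcs are removed.

Let $F_0$ be a smooth function of $s_1$ with values in $[0,1]$, equal to $0$ for $s_1\le1/3$ and to $1$ for $s_1\ge2/3$. A partition of unity gives a smooth $F_1:\Cu\to[-1,2]$ such that
\begin{align*}
F_1&=F_0\ \text{ near }\partial\Cu,&F_1&=(i-1+F_0\circ S_i^{-1})/N\ \text{ near }\Cu_i,\\
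F_1&=i/N\ \text{ near }\Gamma_i,&F_1&=-1\ \text{ near }\partial V,
\end{align*}
and $F_1=2$ at the center of $V$. These prescriptions agree near the endpoints of the arcs. Let $\psi$ be the $\Z^5$-periodic extension of $F_1-F_0$, and set
\[
F(s)=F_0(s)+\sum_{j\ge0}N^{-j}\psi(B^js).
\]
On $\Cu$ we have $|F-F_1|\le2/(N-1)<1$ and
\begin{equation}\label{eq:self}
F\circ S_i=(i-1+F)/N .
\end{equation}
The terms with $j\ge1$ vanish near $\mathcal H$, so $F=F_1$ and $DF=DF_1$ on $\mathcal H\cap\Cu$. In particular $DF=0$ on $\partial V$, on the arcs $\Gamma_i$ and on the faces they join. Moreover $F=-1$ on $\partial V$ and $\max_VF>1$.

To prove (i), consider the continuous paths $\omega:[0,1]\to\Cu$ from the center of the left face to the center of the right face. Divide $[0,1]$ into $2N+1$ equal intervals. Given $\omega$, form a new path which runs through $S_1\omega,\dots,S_N\omega$ on the even-numbered intervals. On the others it follows fixed connecting paths, contained in the arcs $\Gamma_i$ and the faces they join. This operation is a contraction for the uniform distance; let $\omega$ be its fixed point. For a dense set of parameters, $\omega$ lies in the image of a connecting path under a composition of maps $S_i$. There $DF=0$ by \eqref{eq:self}, and (i) follows by continuity.

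For (ii), write $c=\sum_{j\ge1}(i_j-1)N^{-j}$ with $1\le i_j\le N$, and let $V_j=S_{i_1}\cdots S_{i_j}V$. These cubes are disjoint and converge to a point $s_*$. Let $\bar c_j$ be the $j$-th partial sum of the series for $c$. By \eqref{eq:self}, $DF=0$ and $F=\bar c_j-N^{-j}<c$ on $\partial V_j$, while $\max_{V_j}F>\bar c_j+N^{-j}\ge c$. In the limit, $DF(s_*)=0$ and $F(s_*)=c$.

It remains to see that $F$ is sparse. Let $\psi_j$ be the part of the Fourier series of $\psi$ with frequencies of norm at most $B^{\epsilon_jj}$. As $\psi$ is smooth, we can let $\epsilon_j\to0$ so slowly that
\[
\sum_jB^{jl}\|\psi-\psi_j\|_{C^l}<\infty\qquad\text{for every }l.
\]
Then $F-\sum_jN^{-j}\psi_j(B^js)$ is smooth. Apart from a constant, the $j$-th term of this last series consists of $B^{o(j)}$ cosines, with coefficients $O(N^{-j})$ and frequencies satisfying $B^j\le|\xi|\le B^{j+o(j)}$. So Definition~\ref{d:sparse} is fulfilled for $4<r<\log N/\log B$.
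\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:closed}}

Apply Theorem~\ref{t:delay} to the function of Proposition~\ref{p:whitney}, with $\eta\le1/100$ small enough for Lemma~\ref{l:min}.

\begin{proof}[Proof of Theorem \ref{t:closed}]
Identify the opposite faces of $[-10,10]^n$ and remove the interior of $\Ob$. The metric $A$ descends to this manifold, and it is as close to the flat metric as we wish, since $l_0$ and $\eta$ are at our disposal. The curves $\gamma_{\omega(v)}$, $v\in[0,1]$, become closed curves, straight near the point where they close up. They are locally minimizing by Lemma~\ref{l:min}. Their lengths $20+\kappa F(\omega(v))$ take every value in $[20,20+\kappa]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: the target.} Consider the two discs
\begin{align*}
D_-&=\{t=-10,\ |s|\le3,\ |\zeta|\le1\},\\
D_+&=\{t>0,\ |(t+1,\zeta)|=11,\ |s|\le3,\ |\zeta|\le1\}.
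\end{align*}
Choose a smooth compact domain $K$, diffeomorphic to a ball, such that
\begin{equation}\label{eq:K}
D_-\cup D_+\subset K\subset\{t\le-10\}\cup\{t\ge9,\ |(t+1,\zeta)|\ge11\}\cup\{|x|\ge30\}.
\end{equation}
To do so, thicken each disc on the side away from the origin, and join the two bodies by a thin tube that follows the $t$ axis outwards and then a half circle of radius $40$. The set $K$ is disjoint from $\overline{\mathcal U}$.

We change the metric inside $K$ so that $K$ becomes a geodesic ball, a device used by Weinstein \cite{We}. By the uniqueness of collars, there is a diffeomorphism from the closed unit ball onto $K$ that maps the radii, near the boundary, to unit speed segments normal to $\partial K$. In polar coordinates the Euclidean metric pulls back, near $\rho=1$, to $d\rho^2+h_\rho$, where $h_\rho$ are metrics on the sphere. Extend the family $h_\rho$ smoothly to $0<\rho\le1$, so that it is $\rho^2$ times the round metric for small $\rho$. This defines the new metric in $K$. Let $k_0$ be the image of the origin. Outside $K$ we then have
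\[
d=1+d_K,
\]
where $d_K$ is the distance in $X$ from $K$. The latter can be computed with the metric of Theorem~\ref{t:delay}.

By convexity, from any point of $\partial\Ob$ we can move within $X$, in one of the directions $\pm e_z$, until $|\zeta|=1$. From there we reach $D_-$ in the direction $-e_t$. This path has Euclidean length at most $9$, so $d_+<11$. We set
\[
d_0=11,\qquad d_1=11+\kappa/2.
\]

\smallskip
\emph{Step 2: critical points.} Let $s\in\Cu$ be a critical point of $F$. The point
\[
x_s=(-\kappa F(s)/2,\ s,\ 0)
\]
divides $\gamma_s$ into two arcs of the same length $\ell_s=10+\kappa F(s)/2<11$, and both end on $K$. No path from $x_s$ to $K$ is shorter, as we check for the three sets on the right of \eqref{eq:K}. For the first set this is Lemma~\ref{l:min}. A path to the second set that stays in the Euclidean region $\{t\ge-3\}$ has length at least $11-(1-\kappa F(s)/2)=\ell_s$. If it leaves that region, it has to cross $\{-3\le t\le9\}$, and its length is at least $12$. A path to the third set has length greater than $20$.

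Hence
\[
d(x_s)=11+\kappa F(s)/2,
\]
and two minimizers from $k_0$ arrive at $x_s$ with the velocities $\pm e_t$. By Theorem~\ref{t:known}, $x_s$ is critical for $d$. Thus $v\mapsto x_{\omega(v)}$ is a path of critical points from $\{d=d_0\}$ to $\{d=d_1\}$. Its image contains an arc with the same endpoints, which proves (i).

\smallskip
\emph{Step 3: level sets.} Let $\mathcal B=\{(t,\zeta):|(t,\zeta)|\le1/20\}$. Let $s\in\Cu$ be a critical point of $F$ and $(t,\zeta)\in\mathcal B$. We can reach $(t,s,\zeta)$ by following $\gamma_s$ up to $(-2,s,0)$ and then a segment, or by a segment normal to $D_+$. This gives
\[
d_K(t,s,\zeta)\le\min\big\{8+\kappa F(s)+|(t+2,\zeta)|,\ \ 11-|(t+1,\zeta)|\big\}.
\]
The mean of the two bounds is at most $\ell_s$, with equality only for $\zeta=0$. For $\zeta=0$ the bounds are $10+\kappa F(s)+t$ and $10-t$. It follows that $x_s$ is the only maximum point of $d$ on the slice $\{s\}\times\mathcal B$. It lies in the relative interior of the slice, since $|\kappa F(s)|\le3/100$.

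Now let $a=11+\kappa c/2$ with $c\in[0,1]$, and take $V_j$ and $s_*$ from Proposition~\ref{p:whitney}(ii). Applying the above to the points $s\in\partial V_j$, we get $d<a$ on $\partial V_j\times\mathcal B$. Applying it to $s_*$, we get $d<a$ on $\{s_*\}\times\partial\mathcal B$, hence on $V_j\times\partial\mathcal B$ for large $j$. On the other hand, a maximum point $s_j$ of $F$ in $V_j$ is critical and satisfies $F(s_j)>c$, so $d(x_{s_j})>a$.

For large $j$, then, $d<a$ on the boundary of the box $V_j\times\mathcal B$, and $d>a$ at some point inside. Such a box contains a component of $\{d=a\}$ and a component of $\{d>a\}$. The boxes are disjoint, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{t:finite}}

We return to a general obstacle in dimension $n\ge2$. The following lemma is of a classical kind, see \cite{MS} for generalized bicharacteristics and \cite{AB} for analytic obstacles in Euclidean space. We include its short proof.

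\begin{lemma}\label{l:switch}
Under the assumption of Theorem~\ref{t:finite}, a minimizer with endpoints outside $\Ob$ consists of finitely many arcs, each of which is a geodesic of $(\R^n,A)$ or of $\partial\Ob$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the minimizer. It is enough to show that the set of times at which $\gamma\notin\partial\Ob$ has finitely many components. Otherwise, after shifting and possibly reversing the parameter, there are components $]\tau_1,\tau_2[$ with $0<\tau_1<\tau_2$ arbitrarily small, where $0$ is an interior time and $\gamma(0)\in\partial\Ob$.

Use normal coordinates near $\gamma(0)$, with $z$ the signed distance from $\partial\Ob$. Let $w$ collect the tangential coordinates and their momenta. The geodesic equations take the form
\[
\dot w=\mathcal V(z,w),\qquad\ddot z=\mathcal N(z,w),
\]
with $\mathcal V,\mathcal N$ smooth. The curve $\gamma$ satisfies the first equation, since tangential variations respect the constraint. It satisfies the second where $z>0$. On $\{z=0\}$ we have $\dot z=0$, and $\ddot z=0$ almost everywhere.

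Let $(z_0,w_0)$ be the free geodesic with the same data as $\gamma$ at time $0$. By assumption $z_0=c\tau^m+O(\tau^{m+1})$, with $c\ne0$ and $m\ge2$. Put $M(\tau)=\max_{[0,\tau]}(|z|+|z_0|)$. Gronwall's lemma gives $|w-w_0|\le CM$, hence $|\mathcal N(z,w)-\ddot z_0|\le CM$. Since $|\ddot z|\le|\mathcal N(z,w)|$, two integrations give $M\le C\tau^m+C\tau^2M$. So $M=O(\tau^m)$, and
\[
\mathcal N(z,w)=cm(m-1)\tau^{m-2}+O(\tau^{m-1})
\]
has a strict sign for small $\tau>0$. This is impossible, because $\int_{\tau_1}^{\tau_2}\mathcal N(z,w)\,d\tau=\dot z(\tau_2)-\dot z(\tau_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
As in the unconstrained case \cite{IT,R}, we reduce to the classical theorem of Sard. Let $x$ be a critical point. By Theorem~\ref{t:known} there are unit speed minimizers $\gamma_1,\dots,\gamma_j$ from $k_0$ to $x$, and weights $\lambda_i>0$ with sum $1$, such that
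\begin{equation}\label{eq:crit}
\sum_i\lambda_i\dot\gamma_i(d(x))=0.
\end{equation}
By Lemma~\ref{l:switch}, finitely many nodes divide each $\gamma_i$ into geodesic arcs of $(\R^n,A)$ or of $\partial\Ob$. We take these arcs so short that the length of each is the distance between its endpoints in the respective manifold, and that this distance is smooth near that pair of endpoints.

Let the nodes on $\partial\Ob$ vary in $\partial\Ob$, and let the other nodes and $x$ vary in $\R^n$. Denote by $\ell_i$ the sum of the corresponding distances along the $i$-th chain. The varied chains need not avoid the obstacle. Consider
\[
\Phi=\sum_i\lambda_i\ell_i
\]
as a function of $x$, of the nodes, and of $\lambda$ in the open simplex. We regard it on the open set where all the distances involved are smooth.

Our configuration is a critical point of $\Phi$, with value $d(x)$. Indeed, the derivatives in the nodes vanish because the $\gamma_i$ are $C^1$. The derivative in $x$ vanishes by \eqref{eq:crit}, and the one in $\lambda$ because all the $\ell_i$ are equal. The function $\Phi$ is determined by the number and the types of the arcs and nodes, so only countably many such functions occur. By Sard's theorem, the critical values of $d$ form a null set.

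If $a>d_+$ is not a critical value, the compact set $\{d=a\}$ is disjoint from $\Ob\cup\{k_0\}$, and the Clarke gradient of $d$ does not contain $0$ at any of its points. It is then a Lipschitz hypersurface, by the implicit function theorem of \cite[Section 7.1]{Cl}.
\end{proof}

\end{document}
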